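\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\ep}{\varepsilon}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of Schatten bounds for fractional commutators]
{A short proof of the Schatten bounds for commutators of fractional integrals on spaces of homogeneous type}
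\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hyt\"onen and Wu recently related the Schatten class $S^p$ norms of commutators $[b,T]$ of fractional integrals on a space of homogeneous type to Besov norms of $b$. Their main theorem consists of an upper bound for $p\geq2$, a lower bound for $p>1$, and the triviality of the critical Besov space under a Poincar\'e inequality. We give a short, self-contained proof of all three parts.

One elementary inequality of Paley type for integral kernels yields both the upper bound and the operator estimate behind the lower bound for $p\leq2$. For $p>2$, we test the commutator against the rank-two kernel $b(x)-b(y)$. The proof needs no dyadic cubes, medians, or nearly weakly orthonormal sequences, and it allows a weaker non-degeneracy condition on the kernel.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

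\section{Introduction}

The model fractional integral is the Riesz potential $(-\Delta)^{-\alpha/2}$ on $\R^d$, whose kernel is a multiple of $|x-y|^{\alpha-d}=|x-y|^{-d(1-\ep)}$, where $\alpha=d\ep$. For such an operator $T$, mapping properties of the commutator
\[
  [b,T]f=bTf-T(bf)
\]
measure the oscillation of the function $b$. Chanillo \cite{Ch} characterised its boundedness in terms of $BMO$. Finer information is carried by the Schatten norms $\|R\|_{S^p}$, that is, the $\ell^p$ norms of the singular values of an operator $R$ on $L^2$. For $d\geq2$ and $0<\ep<\frac12$, the work of Janson and Peetre \cite{JP} shows that
\begin{equation}\label{eq:JP}
  [b,(-\Delta)^{-\frac{d\ep}{2}}]\in S^p\iff
  \begin{cases}
    b\in\dot B^{d(\frac1p-\ep)}_{p,p}(\R^d), & \frac{d}{1+d\ep}<p<\frac1\ep,\\
    b\text{ is constant}, & 0<p\leq\frac{d}{1+d\ep}.
  \end{cases}
\end{equation}

On a space of homogeneous type $(X,\rho,\mu)$, write $V(x,y)=\mu(B(x,\rho(x,y)))$. The Riesz potential then has two analogues, with kernels
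\begin{equation}\label{eq:models}
  \frac{\phi(x,y)}{V(x,y)},\qquad\text{where}\quad\phi(x,y)=V(x,y)^\ep\quad\text{or}\quad\phi(x,y)=\rho(x,y)^\alpha.
\end{equation}
Hyt\"onen and Wu \cite{HW} extended \eqref{eq:JP}, in a smaller range of parameters, to a large class of operators modelled on these. Their main theorem is restated as Theorem \ref{thm:main} below. The following consequence \cite[Corollary 1.1]{HW} shows what it gives; the terminology is explained in Section \ref{sec:def}.

\begin{corollary}\label{cor:intro}
Suppose that $X$ has lower dimension $d>2$ and satisfies the $(1,2)$-Poincar\'e inequality. Let $0<\ep<\frac12-\frac1d$ and $\alpha=d\ep$, and let $T$ be a strongly non-degenerate $\phi$-fractional integral, for instance one with kernel \eqref{eq:models}. Then, for $b\in L^1_{\loc}(\mu)$,
\[
  [b,T]\in S^p\iff
  \begin{cases}
    b\in\B_p(\phi,\mu), & \frac{d}{1+d\ep}<p<\frac1\ep,\\
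    b\text{ is constant}, & 0<p\leq\frac{d}{1+d\ep}.
  \end{cases}
\]
\end{corollary}

The proof in \cite{HW} builds on the theory for singular integrals in \cite{H2,HK}, which in turn develops methods of Janson--Wolff \cite{JW} and Rochberg--Semmes \cite{RS}; see \cite{H3} for a later use of the same framework. The upper bound is quoted from \cite[Proposition 5.8]{H2}, where it comes from mixed weak-type kernel estimates and real interpolation of Schatten classes. The lower bound combines dyadic cubes, a version of the complex median method of Wei--Zhang \cite{WZ}, an estimate for nearly weakly orthonormal sequences \cite[Corollary 7.7]{H2}, and a self-improvement of dyadic oscillations \cite[Proposition 11.3]{H2}. The statement about constants is reduced to \cite[Proposition 4.1]{HK}.

Our purpose is to prove the whole theorem without these results. Apart from basic facts on Schatten classes, we quote only the scalar Marcinkiewicz interpolation theorem and the Lebesgue differentiation theorem. The simplification comes from two observations.

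The first is that the kernel $k$ of any operator $R\in S^q$ satisfies
\begin{equation}\label{eq:introPaley}
  \iint|k(x,y)|^qV(x,y)^{q-2}\,d\mu(x)\,d\mu(y)\lesssim\|R\|_{S^q}^q,\qquad 1<q\leq2.
\end{equation}
This is dual to \cite[Proposition 5.8]{H2}, but in this direction it has a proof of a few lines, patterned on the interpolation proof of Paley's inequality for orthonormal systems \cite[Chapter XII]{Z}. It also serves twice. By duality it gives the upper bound, and applied to $R=[b,T]$ it gives the operator estimate needed for the lower bound when $p\leq2$.

The second observation handles $p>2$. Pairing the kernel $(b(x)-b(y))K(x,y)$ of the commutator with $b(x)-b(y)$ over a rectangle produces $|b(x)-b(y)|^2K(x,y)$. No cancellation can occur when $K$ takes values in a sector, so no median is needed. Since $b(x)-b(y)$ has rank at most two, the pairing is controlled by the operator norm of one block of $[b,T]$. For $p\geq2$, such block norms are $p$-summable by an inequality of the kind studied by Bhatia and Kittaneh \cite{BK}. Test functions in $L^2$ built from the symbol have been used before for iterated commutators \cite{HLO} and bi-commutators \cite{LL}. The recent variant of the median method by J.~Li and K.~Li \cite{LL} approximates $K$ by a constant on each rectangle, which the present hypotheses do not permit.

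The two remaining steps concern functions only, and are direct versions of known arguments. One is the telescoping of ball averages familiar from Haj\l asz-type descriptions of Besov spaces \cite{GKZ}. The other detects constants by smoothing, in the tradition of Brezis \cite{Br}, and follows the strategy used on metric spaces in \cite{GKZ,HK}.

Section \ref{sec:def} contains the definitions and the theorem, and Section \ref{sec:prelim} the general tools. The upper bound is proved in Section \ref{sec:upper}. Sections \ref{sec:Besov} and \ref{sec:rank2} prepare for the lower bound, which is obtained in Section \ref{sec:lower}. Constants are treated in Section \ref{sec:const}, and Section \ref{sec:synth} collects the conclusions.

\subsection*{Notation}
The constants implicit in $\lesssim$ and $\sim$ may depend on the exponents and on the structural constants of the space and the kernel, but never on $b$. We put $\ave{b}_E=\fint_Eb\,d\mu=\mu(E)^{-1}\int_Eb\,d\mu$ and $\langle f,g\rangle=\int f\bar g\,d\mu$. The norm $\|R\|$ is the operator norm on $L^2(\mu)$, and $S^p=S^p(L^2(\mu))$.

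\section{Definitions and main results}\label{sec:def}

Throughout, $\rho:X\times X\to[0,\infty)$ is symmetric, vanishes exactly on the diagonal, and satisfies $\rho(x,y)\leq A_0(\rho(x,z)+\rho(z,y))$ with $A_0\geq1$. The Borel measure $\mu$ is doubling on the balls $B(x,r)=\{y:\rho(x,y)<r\}$: with $V(x,r):=\mu(B(x,r))$,
\[
  0<V(x,2r)\lesssim V(x,r)<\infty.
\]
As usual, $\rho$ and all functions are taken to be Borel measurable, and $L^1_{\loc}(\mu)$ consists of the complex functions that are integrable on every ball. The space has \emph{lower dimension} $d>0$ if
\[
  V(x,s)\gtrsim(s/r)^dV(x,r)\qquad\text{for all }x\in X,\ 0<r\leq s<\infty.
\]

\subsection{Fractional integrals and commutators}
Fix $\ep\in(0,1)$ or $\alpha\in(0,\infty)$, and accordingly one of the two functions
\[
  \phi(B(x,r))=\phi(x,r):=V(x,r)^\ep\qquad\text{or}\qquad\phi(B(x,r))=\phi(x,r):=r^\alpha.
\]
For $x\neq y$, let $V(x,y):=V(x,\rho(x,y))$ and $\phi(x,y):=\phi(x,\rho(x,y))$. By doubling, $V(x,r)$ and $\phi(x,r)$ change by at most a bounded factor when $r$ is replaced by a comparable radius or $x$ is moved a distance $\lesssim r$. We use this without further comment. In particular, $V(x,y)\sim V(y,x)$ and $\phi(x,y)\sim\phi(y,x)$.

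\begin{definition}\label{def:K}
A \emph{$\phi$-fractional integral} is an integral operator $T$ whose kernel satisfies
\begin{equation}\label{eq:size}
  |K(x,y)|\lesssim\frac{\phi(x,y)}{V(x,y)},\qquad x\neq y.
\end{equation}
It is \emph{strongly non-degenerate} if there are $A,\overline C,c_1>0$ and $\eta<\frac\pi2$ with the following property. For each ball $B=B(x_0,r)$, one can find $y_0$ with $Ar\leq\rho(x_0,y_0)<\overline CAr$ and $v\in\C$ with $|v|=1$ such that
\[
  |K|\geq c_1\frac{\phi(B)}{\mu(B)}\qquad\text{and}\qquad|\arg(\bar vK)|\leq\eta
\]
throughout at least one of the rectangles $B\times B(y_0,r)$ and $B(y_0,r)\times B$.
\end{definition}

The definition in \cite{HW} is the case $\eta\leq\frac\pi9$. For $b\in L^1_{\loc}(\mu)$, the commutator is
\begin{equation}\label{eq:comm}
  [b,T]f(x):=\int_X(b(x)-b(y))K(x,y)f(y)\,d\mu(y).
\end{equation}
We write $[b,T]\in S^p$ if some operator in $S^p$ is given almost everywhere by \eqref{eq:comm} on all bounded functions $f$ of bounded support. Otherwise, $\|[b,T]\|_{S^p}:=\infty$.

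\subsection{Besov norms and the Poincar\'e inequality}
On $\{(x,y)\in X\times X:x\neq y\}$, we define the measure
\[
  d\nu(x,y):=\frac{d\mu(x)\,d\mu(y)}{V(x,y)^2}.
\]
The Besov space $\B_p(\phi,\mu)$ consists of the $b\in L^1_{\loc}(\mu)$ for which
\[
  \|b\|_{\B_p(\phi,\mu)}:=\Big(\int|b(x)-b(y)|^p\phi(x,y)^p\,d\nu(x,y)\Big)^{1/p}
\]
is finite. In \cite{HW}, it is also denoted by $\dot B_p^{1/p-\ep}(\mu)$ when $\phi=V^\ep$, and by $\widetilde B_p^\alpha(\mu)$ when $\phi=\rho^\alpha$.

\begin{definition}
The space satisfies the \emph{$(1,p)$-Poincar\'e inequality} if $\rho$ is a metric and, for some $\lambda\geq1$, all Lipschitz functions $f$ and all balls $B$ of radius $s$ satisfy
\[
  \fint_B|f-\ave{f}_B|\,d\mu\lesssim s\Big(\fint_{\lambda B}(\lip f)^p\,d\mu\Big)^{1/p},\qquad
  \lip f(x):=\liminf_{t\to0}\sup_{\rho(x,y)\leq t}\frac{|f(x)-f(y)|}{t}.
\]
\end{definition}

\subsection{The main theorem}
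The following is \cite[Theorem 2.14]{HW}, with the wider sectors of Definition \ref{def:K}. It covers both choices of $\phi$.

\begin{theorem}\label{thm:main}
Let $T$ be a $\phi$-fractional integral on a space of homogeneous type $(X,\rho,\mu)$, and let $b\in L^1_{\loc}(\mu)$.
\begin{enumerate}[\rm(1)]
\item\label{it:upper} For $p\in[2,\infty)$ and any $\ep\in(0,1)$ or $\alpha\in(0,\infty)$,
\[
  \|[b,T]\|_{S^p}\lesssim\|b\|_{\B_p(\phi,\mu)}.
\]
\end{enumerate}
Suppose now in addition that $X$ has lower dimension $d>0$ and that $\alpha=d\ep$.
\begin{enumerate}[\rm(1)]\setcounter{enumi}{1}
\item\label{it:lower} If $p\in(1,\infty)$, $\ep\in(0,\frac1p)$, and $T$ is strongly non-degenerate, then
\[
  \|b\|_{\B_p(\phi,\mu)}\lesssim\|[b,T]\|_{S^p}.
\]
\item\label{it:const} If $d>1$, $\ep\in(0,1-\frac1d)$, and $X$ satisfies the $(1,p)$-Poincar\'e inequality for $p=\frac{d}{1+d\ep}$, then $\B_p(\phi,\mu)$ consists of the almost everywhere constant functions.
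\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

We use the following textbook results; see \cite{Si} for (a) and (b), \cite[Theorem 1.3.2]{G} for (c), and \cite[Chapter 3]{AM} for (d).
\begin{enumerate}[\rm(a)]
\item Each $R\in S^p$ can be written as $R=\sum_ns_n\langle\cdot,f_n\rangle e_n$, where $(e_n)$ and $(f_n)$ are orthonormal and $\|s\|_{\ell^p}=\|R\|_{S^p}$. The operators in $S^2$ are those with a kernel in $L^2(\mu\times\mu)$, and the two norms agree.
\item Let $1<p<\infty$. If $R$ is bounded and $|\tr(RH^*)|\leq M\|H\|_{S^{p'}}$ for all $H$ of finite rank, then $\|R\|_{S^p}\leq M$.
\item A sublinear map of weak types $(p_0,p_0)$ and $(p_1,p_1)$, where $1\leq p_0<p_1\leq\infty$, is of strong type $(p,p)$ for $p_0<p<p_1$.
\item If $b\in L^1_{\loc}(\mu)$, then $\ave{b}_{B(x,r)}\to b(x)$ as $r\to0$ for almost every $x$.
\end{enumerate}

\subsection{Two inequalities for Schatten norms}
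In both proofs, we freeze the vectors $e_n,f_n$ in (a) and interpolate in the coefficients. For $t\in\ell^\infty$, let
\[
  R_t:=\sum_nt_n\langle\cdot,f_n\rangle e_n.
\]
Then $R_s=R$ and $\|R_t\|=\|t\|_{\ell^\infty}$. If $t\in\ell^2$, then $R_t$ has the kernel
\[
  k_t(x,y)=\sum_nt_ne_n(x)\overline{f_n(y)},\qquad\|k_t\|_{L^2(\mu\times\mu)}=\|t\|_{\ell^2}.
\]
The first inequality is \eqref{eq:introPaley}.

\begin{lemma}\label{lem:Paley}
Let $1<q\leq2$, and let $R\in S^q$ have kernel $k$. Then $\|Vk\|_{L^q(\nu)}\lesssim\|R\|_{S^q}$.
\end{lemma}

\begin{proof}
Fix $x$ and $a>0$. Any non-empty bounded subset of $Y_a:=\{y\neq x:V(x,y)\leq a\}$ lies in $B(x,2\rho(x,y))$ for some $y\in Y_a$; it suffices to take a point of the subset at nearly maximal distance from $x$. Hence $\mu(Y_a)\lesssim a$ by doubling, and
\begin{equation}\label{eq:tail}
  \int_{\{y\neq x:\,V(x,y)>a\}}\frac{d\mu(y)}{V(x,y)^2}\leq\sum_{i\geq0}\frac{\mu(Y_{2^{i+1}a})}{(2^ia)^2}\lesssim\frac1a.
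\end{equation}

The linear map $t\mapsto Vk_t$ is a contraction from $\ell^2$ to $L^2(\nu)$. By (c), it remains to show that it is of weak type $(1,1)$. For $t\in\ell^1$, the functions $U:=\sum|t_n||e_n|^2$ and $W:=\sum|t_n||f_n|^2$ both have integral $\|t\|_{\ell^1}$. By Cauchy--Schwarz, $|k_t(x,y)|\leq\max\{U(x),W(y)\}$ almost everywhere. Using \eqref{eq:tail} in each variable, we get
\begin{align*}
  \nu\{V|k_t|>\theta\}
  &\leq\nu\Big\{V(x,y)>\frac{\theta}{U(x)}\Big\}+\nu\Big\{V(x,y)>\frac{\theta}{W(y)}\Big\}\\
  &\lesssim\int_X\frac{U+W}{\theta}\,d\mu=\frac{2\|t\|_{\ell^1}}{\theta}.\qedhere
\end{align*}
\end{proof}

The second one is a variant of the inequalities for partitioned operators in \cite{BK}.

\begin{lemma}\label{lem:blocks}
Let $2\leq p<\infty$, and let $E_i\times F_i$ be countably many measurable rectangles with $\sum_i1_{E_i\times F_i}\lesssim1$. Then $\sum_i\|1_{E_i}R1_{F_i}\|^p\lesssim\|R\|_{S^p}^p$ for all $R\in S^p$.
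\end{lemma}

\begin{proof}
The sublinear map $t\mapsto(\|1_{E_i}R_t1_{F_i}\|)_i$ is clearly bounded on $\ell^\infty$. It is bounded on $\ell^2$, since the operator norm is at most the $S^2$ norm:
\[
  \sum_i\|1_{E_i}R_t1_{F_i}\|^2\leq\sum_i\|k_t\|_{L^2(E_i\times F_i)}^2\lesssim\|t\|_{\ell^2}^2.
\]
Now apply (c).
\end{proof}

\subsection{Balls and rectangles}
Let $\tau:=2A_0$ and $r_j:=\tau^j$ for $j\in\Z$, so that
\begin{equation}\label{eq:nest}
  \rho(x,y)<r_j\quad\Longrightarrow\quad B(y,r_j)\subset B(x,r_{j+1}).
\end{equation}
Choose a maximal set $Z_j\subset X$ of points at mutual distances $\geq r_j$, and put
\[
  \mathscr B_j:=\{B(z,r_{j+1}):z\in Z_j\}.
\]
Let $\mathscr B$ be the disjoint union of these families, each indexed by its centres. By maximality and \eqref{eq:nest}, every ball of radius $r_j$ is contained in a member of $\mathscr B_j$. The balls $B(z,r_{j-1})$, $z\in Z_j$, are disjoint, so $Z_j$ is countable. Those with $\rho(x,z)<r_{j+1}$ lie in $B(x,r_{j+2})$ and have measure comparable to $V(x,r_{j+2})$. Therefore
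\begin{equation}\label{eq:overlap}
  \sum_{B\in\mathscr B_j}1_B\lesssim1.
\end{equation}

\begin{lemma}\label{lem:rect}
Let $T$ be strongly non-degenerate. To each $B\in\mathscr B$ of radius $r$, one can assign a ball $\widetilde B$, a rectangle $P_B\in\{B\times\widetilde B,\widetilde B\times B\}$ and a unimodular $v\in\C$ such that, for $(x,y)\in P_B$,
\begin{equation}\label{eq:rect}
  \rho(x,y)\sim r,\qquad V(x,y)\sim\mu(B)\sim\mu(\widetilde B),\qquad
  \Re(\bar vK(x,y))\sim|K(x,y)|\sim\frac{\phi(B)}{\mu(B)}.
\end{equation}
Moreover, $\sum_{B\in\mathscr B}1_{P_B}\lesssim1$.
\end{lemma}

\begin{proof}
Let $B=B(x_0,r)$ and $L:=\max\{1,3A_0^2/A\}$. Apply Definition \ref{def:K} to $B(x_0,Lr)$, and let $\widetilde B:=B(y_0,r)$. For $x\in B$ and $y\in\widetilde B$, we have $\rho(x,y)\lesssim r$ and
\begin{equation}\label{eq:sep}
  3A_0^2r\leq\rho(x_0,y_0)\leq A_0^2(2r+\rho(x,y)),
\end{equation}
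so $\rho(x,y)\geq r$. The rest of \eqref{eq:rect} follows from doubling, \eqref{eq:size} and $\cos\eta>0$.

If $(x,y)\in P_B$ with $B\in\mathscr B_j$, then $r_j\sim\rho(x,y)$, which leaves boundedly many values of $j$. Also $B$ contains $x$ or $y$, which leaves boundedly many $B$ for each $j$ by \eqref{eq:overlap}.
\end{proof}

\section{The upper bounds for the commutators}\label{sec:upper}

\begin{proposition}\label{prop:upper}
Let $2\leq p<\infty$ and $b\in\B_p(\phi,\mu)$. Then \eqref{eq:comm} converges absolutely almost everywhere for each $f\in L^2(\mu)$, and $\|[b,T]\|_{S^p}\lesssim\|b\|_{\B_p(\phi,\mu)}$.
\end{proposition}

\begin{proof}
The kernel $k(x,y)=(b(x)-b(y))K(x,y)$ vanishes on the diagonal, and $\|Vk\|_{L^p(\nu)}\lesssim\|b\|_{\B_p(\phi,\mu)}$ by \eqref{eq:size}. Let $H$ be an operator of finite rank with kernel $h$. H\"older's inequality and Lemma \ref{lem:Paley} with $q=p'$ give
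\[
  \iint|kh|\,d\mu\,d\mu=\int|Vk|\,|Vh|\,d\nu\lesssim\|b\|_{\B_p(\phi,\mu)}\|H\|_{S^{p'}}.
\]
For $H$ of rank one, this shows that \eqref{eq:comm} converges absolutely almost everywhere and defines a bounded operator on $L^2(\mu)$. Since $\tr([b,T]H^*)=\iint k\bar h\,d\mu\,d\mu$, the claim follows from (b).
\end{proof}

\section{Domination of Besov norms by oscillations}\label{sec:Besov}

Suppose that $X$ has lower dimension $d$, that $\alpha=d\ep$, and that $p\ep<1$. These assumptions enter only through the decay of the weight
\[
  w(x,r):=\frac{\phi(x,r)^p}{V(x,r)}.
\]
It equals $V(x,r)^{-(1-p\ep)}$ or $r^{pd\ep}/V(x,r)$, so in both cases
\begin{equation}\label{eq:decay}
  w(x,s)\lesssim(r/s)^\sigma w(x,r)\quad\text{for }r\leq s,\qquad\sigma:=d(1-p\ep)>0.
\end{equation}
We write $\osc(B):=\fint_B|b-\ave{b}_B|\,d\mu$.

\begin{proposition}\label{prop:osc}
Under these assumptions, for $p\in(1,\infty)$ and $b\in L^1_{\loc}(\mu)$,
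\[
  \|b\|_{\B_p(\phi,\mu)}^p\lesssim\sum_{B\in\mathscr B}\big(\phi(B)\osc(B)\big)^p.
\]
\end{proposition}

\begin{proof}
Let $g_j:=\sum_{B\in\mathscr B_j}\osc(B)1_B$ and $G_j:=\sum_{i\geq0}g_{j-i}$. If $B'\subset B(x,r_j)$ is a ball of radius $r_{j-1}$, then
\begin{equation}\label{eq:step}
  |\ave{b}_{B'}-\ave{b}_{B(x,r_j)}|\lesssim g_j(x).
\end{equation}
Indeed, both balls lie in some $B\in\mathscr B_j$ of comparable measure, so both averages are within $C\osc(B)$ of $\ave{b}_B$.

Telescoping \eqref{eq:step} and using (d), we find that $|b(x)-\ave{b}_{B(x,r_j)}|\lesssim G_j(x)$ for almost every $x$. If $r_{j-2}\leq\rho(x,y)<r_{j-1}$, then \eqref{eq:step} also applies to $B'=B(y,r_{j-1})$, by \eqref{eq:nest}. Hence, for almost all such pairs,
\[
  |b(x)-b(y)|\lesssim G_j(x)+G_j(y),\qquad
  \frac{\phi(x,y)^p}{V(x,y)^2}\sim\frac{w(x,r_j)}{V(x,r_j)}\sim\frac{w(y,r_j)}{V(y,r_j)}.
\]
In each of the two resulting terms, we integrate out the variable on which $G_j$ does not depend. Minkowski's inequality and \eqref{eq:decay} then give
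\begin{align*}
  \|b\|_{\B_p(\phi,\mu)}
  &\lesssim\Big(\sum_j\int_XG_j^p\,w(\cdot,r_j)\,d\mu\Big)^{1/p}
  \leq\sum_{i\geq0}\Big(\sum_j\int_Xg_j^p\,w(\cdot,r_{j+i})\,d\mu\Big)^{1/p}\\
  &\lesssim\sum_{i\geq0}\tau^{-i\sigma/p}\Big(\sum_j\int_Xg_j^p\,w(\cdot,r_j)\,d\mu\Big)^{1/p}.
\end{align*}
Finally, $g_j^p\lesssim\sum_{B\in\mathscr B_j}\osc(B)^p1_B$ by \eqref{eq:overlap}, and $\int_Bw(\cdot,r_j)\,d\mu\sim\phi(B)^p$ for $B\in\mathscr B_j$.
\end{proof}

\section{A rank-two substitute for the median method}\label{sec:rank2}

\begin{lemma}\label{lem:rank2}
Let $E,F$ be bounded measurable sets. Suppose that, on $E\times F$, the kernel $K$ is bounded and $\Re(\bar vK)\geq\kappa>0$ for some unimodular $v$. If $R=[b,T]$ is bounded on $L^2(\mu)$, then
\[
  \kappa\Big(\int_E\int_F|b(x)-b(y)|^2\,d\mu(y)\,d\mu(x)\Big)^{1/2}\leq\sqrt2\,\|1_ER1_F\|.
\]
\end{lemma}

\begin{proof}
Intersecting $E$ and $F$ with $\{|b|\leq N\}$ does not increase the right side. By monotone convergence, we may thus assume that $b$ is bounded on $E\cup F$, and also that $\mu(E)>0$. Let $u:=b-\ave{b}_E$, and let $J^2$ be the double integral in the statement. Since $\int_Eu\,d\mu=0$,
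\[
  J^2=\mu(F)\|u\|_{L^2(E)}^2+\mu(E)\|u\|_{L^2(F)}^2.
\]
Writing $|b(x)-b(y)|^2=(b(x)-b(y))(\overline{u(x)}-\overline{u(y)})$, we obtain
\begin{align*}
  \kappa J^2&\leq\Big|\int_E\int_F|b(x)-b(y)|^2K(x,y)\,d\mu(y)\,d\mu(x)\Big|\\
  &=\big|\langle R1_F,u1_E\rangle-\langle R(\bar u1_F),1_E\rangle\big|\\
  &\leq\|1_ER1_F\|\big(\mu(F)^{1/2}\|u\|_{L^2(E)}+\mu(E)^{1/2}\|u\|_{L^2(F)}\big)
  \leq\sqrt2\,\|1_ER1_F\|\,J.\qedhere
\end{align*}
\end{proof}

\section{The lower bounds for the commutators}\label{sec:lower}

\begin{proposition}\label{prop:lower}
If $T$ is strongly non-degenerate, $1<p<\infty$, and $b\in L^1_{\loc}(\mu)$, then
\[
  \sum_{B\in\mathscr B}\big(\phi(B)\osc(B)\big)^p\lesssim\|[b,T]\|_{S^p}^p.
\]
\end{proposition}

\begin{proof}
We may assume that $R:=[b,T]\in S^p$. Let $P_B=E_B\times F_B$ be the rectangles of Lemma \ref{lem:rect}. We have $\osc(B)\leq2\fint_B|b-\ave{b}_{\widetilde B}|\,d\mu$. By Jensen's inequality, for each $q\geq1$,
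\begin{equation}\label{eq:Jensen}
  \osc(B)^q\lesssim\frac1{\mu(B)^2}\iint_{P_B}|b(x)-b(y)|^q\,d\mu(x)\,d\mu(y).
\end{equation}

\textbf{Case 1:} $p\leq2$. Then $R\in S^2$ has a kernel $k\in L^2(\mu\times\mu)$. Almost everywhere on $P_B$, it equals $(b(x)-b(y))K(x,y)$, because both functions are integrable on $P_B$ and have the same integral over each measurable subrectangle. By \eqref{eq:Jensen} with $q=p$ and \eqref{eq:rect},
\[
  \big(\phi(B)\osc(B)\big)^p\lesssim\int_{P_B}|Vk|^p\,d\nu.
\]
Sum over $B$, using the bounded overlap of the $P_B$ and Lemma \ref{lem:Paley}.

\textbf{Case 2:} $p>2$. By \eqref{eq:Jensen} with $q=2$ and Lemma \ref{lem:rank2} with $\kappa\sim\phi(B)/\mu(B)$,
\[
  \phi(B)\osc(B)\lesssim\|1_{E_B}R1_{F_B}\|.
\]
Sum the $p$th powers over $B$, using Lemma \ref{lem:blocks}.
\end{proof}

\begin{remark}
Case 1 uses only the size of $K$ on the rectangles. For $p\leq2$, the condition on $\arg(\bar vK)$ can therefore be omitted from Theorem \ref{thm:main}\eqref{it:lower}.
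\end{remark}

\section{Triviality of the critical Besov spaces}\label{sec:const}

\begin{proposition}\label{prop:const}
Under the assumptions of Theorem \ref{thm:main}\eqref{it:const}, every $b\in\B_p(\phi,\mu)$ is constant almost everywhere.
\end{proposition}

\begin{proof}
For $p=\frac{d}{1+d\ep}$, we have $p>1$ and $p\ep<1$, and \eqref{eq:decay} holds with $\sigma=p$. Taking real and imaginary parts and truncating do not increase the Besov norm, so we may assume that $b$ is real and bounded. For $r>0$, let $\psi(x,y):=(1-\rho(x,y)/r)_+$ and
\begin{gather*}
  m(x):=\int_X\psi(x,y)\,d\mu(y),\qquad b_r(x):=\frac1{m(x)}\int_X\psi(x,y)b(y)\,d\mu(y),\\
  D_r(x):=\fint_{B(x,2r)}|b(y)-b(x)|\,d\mu(y).
\end{gather*}
Since $m(x)\sim V(x,r)$, we have $|b_r-b|\lesssim D_r$. If $\rho(x,x')<r$, then
\[
  b_r(x')-b_r(x)=\frac1{m(x')}\int_{B(x,2r)}\big(\psi(x',y)-\psi(x,y)\big)\big(b(y)-b_r(x)\big)\,d\mu(y).
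\]
As $\rho$ is a metric, the absolute value of this is $\lesssim\rho(x,x')D_r(x)/r$. Both $b_r$ and $D_r$ are bounded, so $b_r$ is Lipschitz on $X$, and $\lip b_r\lesssim D_r/r$.

Fix a ball $B$ of radius $s$, and let $2r<s$. From here on, constants may depend on $B$ but not on $r$. The Poincar\'e inequality for $b_r$ gives
\[
  \osc(B)\leq2\fint_B|b-b_r|\,d\mu+\fint_B|b_r-\ave{b_r}_B|\,d\mu
  \lesssim\frac1r\Big(\int_{\lambda B}D_r^p\,d\mu\Big)^{1/p}.
\]
For $x\in\lambda B$ and $0<\rho(x,y)<2r$, it follows from \eqref{eq:decay} with $\sigma=p$ that
\[
  \frac{\phi(x,y)^p}{V(x,y)^2}=\frac{w(x,\rho(x,y))}{V(x,y)}\gtrsim\frac{(s/r)^pw(x,s)}{V(x,2r)}\gtrsim\frac1{r^pV(x,2r)}.
\]
Applying Jensen's inequality to $D_r$, we conclude that
\[
  \osc(B)^p\lesssim\int_{\{0<\rho(x,y)<2r\}}|b(x)-b(y)|^p\phi(x,y)^p\,d\nu(x,y).
\]
The right side tends to $0$ with $r$, by dominated convergence. Thus $b$ is almost everywhere constant on every ball, and hence on $X$.
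\end{proof}

\section{Proof of the main results}\label{sec:synth}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part \eqref{it:upper} is Proposition \ref{prop:upper}, which does not use a lower dimension. Part \eqref{it:lower} is the combination of Propositions \ref{prop:osc} and \ref{prop:lower}. Part \eqref{it:const} is Proposition \ref{prop:const}, since constants evidently belong to $\B_p(\phi,\mu)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
The exponent $q:=\frac{d}{1+d\ep}$ satisfies $2<q<\frac1\ep$. For $q<p<\frac1\ep$, the claim follows from parts \eqref{it:upper} and \eqref{it:lower} of the theorem. If $p\leq q$ and $[b,T]\in S^p\subset S^q$, then $b\in\B_q(\phi,\mu)$ by part \eqref{it:lower}. The $(1,q)$-Poincar\'e inequality holds by H\"older's inequality, so $b$ is constant by part \eqref{it:const}. Conversely, $[b,T]=0$ for constant $b$.

It remains to see that the kernels \eqref{eq:models} are strongly non-degenerate. Take $A=3A_0^2$. For large $\overline C$, the lower dimension gives $V(x_0,\overline CAr)>V(x_0,Ar)$, so there is a point $y_0$ with $Ar\leq\rho(x_0,y_0)<\overline CAr$. As in \eqref{eq:sep}, we have $\rho(x,y)\sim r$ on $B(x_0,r)\times B(y_0,r)$. There the kernel is positive and comparable to $\phi(x_0,r)/V(x_0,r)$, as required.
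\end{proof}

\end{document}
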